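\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb,tikz}
\newtheorem{claimN}{Claim}
\renewenvironment{proof}{\par\noindent{\bf Proof:}\ }{\hfill$\Box$\par\medskip}

\title{A Short Proof of the $W[1]$-Hardness of Domination in Circle Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{$W[1]$-Hardness of Domination in Circle Graphs}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Bousquet, Gon\c{c}alves, Mertzios, Paul, Sau, and Thomass\'e
[\emph{Theory of Computing Systems}, 54(1):45--72, 2014] showed that
\textsc{Dominating Set}, parameterized by solution size, is $W[1]$-hard on
circle graphs. We give a simpler proof, with the following features:
\begin{itemize}
\item[$\bullet$] It reduces from uncolored \textsc{Clique}, spends four chords
per clique vertex, and is verified inside a single gadget.
\item[$\bullet$] The same graph settles \textsc{Independent Dominating Set}
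and \textsc{Acyclic Dominating Set}, which had separate reductions. Adding
pendant chords settles \textsc{Total Dominating Set}.
\item[$\bullet$] The parameter grows linearly, so under the Exponential Time
Hypothesis none of these four problems can be solved in time $f(k)\,N^{o(k)}$
on $N$-vertex circle graphs.
\end{itemize}
\textbf{Keywords:} circle graphs; dominating set; $W[1]$-hardness; Exponential
Time Hypothesis.
\end{abstract}

\section{Introduction}

Draw some chords of a circle, and call two of them adjacent when they cross.
The graphs obtained in this way are the \emph{circle graphs}. Several hard
problems become polynomial on this class, among them \textsc{Maximum Clique}
and \textsc{Maximum Independent Set}~\cite{Gav73}, but domination stays hard.

A vertex \emph{dominates} itself and its neighbors, and a set $D$ of vertices
is \emph{dominating} if every vertex is dominated by a member of $D$. Such a
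set is \emph{independent}, \emph{acyclic}, \emph{total}, or \emph{connected} if
the subgraph it induces has no edge, has no cycle, has no isolated vertex, or
is connected, respectively. Each of the five corresponding problems asks for a
set of at most a given size, and this size is always the parameter. We refer
to~\cite{CFK+15} for $W[1]$-hardness and for the Exponential Time Hypothesis
(ETH).

\paragraph{\textbf{\emph{Previous work.}}}
On circle graphs, \textsc{NP}-completeness is due to Keil~\cite{Kei93} for
plain, connected, and total domination, and to Damian-Iordache and
Pemmaraju~\cite{DaPe99} for independent domination. Abu-Affash, Carmi, and
Mitchell~\cite{ACM26} recently proved that \textsc{Dominating Set} remains
\textsc{NP}-hard on bipartite circle graphs.

Bousquet et al.~\cite{BGM+14} proved all five problems $W[1]$-hard, by three
reductions from $k$-\textsc{Colored Clique}. We know of no other proof. The
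first reduction handles plain, connected, and total domination. It spends one
chord on each vertex and each edge of the clique, $k(k+1)/2$ in all. Every
clique vertex is recorded in $k+1$ places, a cycle of inequalities makes these
records agree, and twin chords keep the auxiliary chords out of the solution.

Their other two reductions handle independent and acyclic domination. There a
vertex is selected by leaving a gap between two chords, and every non-edge is
a chord joining two possible gaps. Something must stop the solution from
closing the gap. Independence does so in the second reduction. The third uses
additional ``distance chords'', and needs acyclicity to exclude solutions made
of distance chords and non-edge chords.

\paragraph{\textbf{\emph{Our contribution.}}}
We show that selection by gaps works with no condition on the dominating set.
\begin{itemize}
\item[$\bullet$] Section~\ref{sec:dom} proves the main theorem, the
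$W[1]$-hardness of \textsc{Dominating Set}. The proof needs no color classes,
no twins, and no copies of a selected vertex to keep consistent.
\item[$\bullet$] Section~\ref{sec:variants} derives the independent, acyclic,
and total cases from the same construction, together with the ETH lower bound.
\item[$\bullet$] Our construction does not give the connected case. For
completeness, Section~\ref{sec:connected} proves it by a trimmed version of the
first reduction of~\cite{BGM+14}. We claim no new idea in that section, and
nothing else depends on it.
\end{itemize}
The gaps and the non-edge chords are taken from~\cite{BGM+14}. Our \emph{links}
play the role of their distance chords, and our \emph{windows} resemble the
``inner chords'' of their first reduction. The new ingredient is the
\emph{core}: a stretch of the circle that costs two chords to dominate, and
that receives no help from links or non-edge chords. The cores use up the whole
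budget, so these troublesome chords can never be chosen. The pigeonhole
principle then produces the gaps.

\paragraph{\textbf{\emph{Further research.}}}
We do not know whether the ETH bound of Corollary~\ref{cor:eth} extends to
\textsc{Connected Dominating Set}. Also, our graphs contain large cliques, so
they say nothing about the parameterized complexity of the bipartite case
studied in~\cite{ACM26}.

\section{Hardness results}

We reduce from the following problem.

\begin{center}
\fbox{\begin{tabular}{rl}
\multicolumn{2}{l}{\textsc{Clique}}\\
\textit{Instance:} & A simple graph $G$ on $\{1,\ldots,n\}$ and an integer $k$
with $2\le k\le n$.\\
\textit{Parameter:} & $k$.\\
\textit{Question:} & Does $G$ have $k$ pairwise adjacent vertices?
\end{tabular}}
\end{center}

\noindent
\textsc{Clique} is $W[1]$-hard~\cite{DoFe95}. Unless ETH fails, it cannot be
solved in time $f(k)\,n^{o(k)}$ for any computable function $f$~\cite{CHKX06}.
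These are the only results we use without proof.

We mark \emph{points} at unit distance along arcs of the circle, and number
them by consecutive integers. The chord \emph{around} the points $s,\ldots,t$
has its ends at $s-\frac14$ and $t+\frac14$, and we identify it with this set
of points. A chord may also \emph{join} two points. When several chords end at
one point, we separate their ends by negligible shifts. It never matters
whether such chords cross one another.

\subsection{Hardness of domination}
\label{sec:dom}

\begin{theorem}\label{th:main}
Parameterized by solution size, \textsc{Dominating Set} is $W[1]$-hard on
circle graphs, even if a circle representation is given.
\end{theorem}

\begin{proof}
From $(G,k)$ we build a circle graph $H$ that has a dominating set of size at
most $4k$ if and only if $G$ has a $k$-clique. Take $k$ disjoint arcs, called
\emph{gadgets}, and mark on each of them the points
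\[
a_0,\quad
\underbrace{a_1,\ldots,a_n}_{\text{row}},\quad
\underbrace{\circ\ \cdots\ \circ}_{\text{core}},\quad
\underbrace{b_1,\ldots,b_n}_{\text{row}},\quad
\underbrace{\circ\ \cdots\ \circ}_{\text{core}},\quad
\underbrace{c_1,\ldots,c_n}_{\text{row}},\quad
c_{n+1},
\]
where each \emph{core} has $2n+2$ points. Thus, for $1\le v\le n$, exactly
$3n+1$ points lie strictly between $a_v$ and $b_v$, and likewise between $b_v$
and $c_v$. We write $b^i_v$ for the point $b_v$ of the $i$-th gadget. The
chords of $H$ are the following (see Fig.~\ref{fig:gadget}).

\begin{itemize}
\item[$\bullet$] \emph{Windows.} In each gadget, a chord around every $n+1$
consecutive points in the range from $a_1$ to $c_n$.
\item[$\bullet$] \emph{Brackets.} A chord around each core, drawn slightly
wider (with $\frac13$ in place of $\frac14$), so that it crosses no window
contained in the core.
\item[$\bullet$] \emph{Tests.} In each gadget, a \emph{link} joining $a_{v-1}$
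to $c_v$ for each $1\le v\le n+1$. Moreover, a \emph{non-edge chord} joining
$b^i_u$ to $b^j_v$ whenever $i<j$ and $uv\notin E(G)$, the case $u=v$ included.
\end{itemize}

\begin{figure}[t]
\centering
\begin{tikzpicture}[x=0.43cm,y=0.43cm]
\draw[gray] (-0.6,0) -- (26.6,0);
\foreach \x in {0,1,2,3,12,13,14,23,24,25,26} \fill (\x,0) circle (1.5pt);
\foreach \x in {4,...,11} \draw[fill=white] (\x,0) circle (1.5pt);
\foreach \x in {15,...,22} \draw[fill=white] (\x,0) circle (1.5pt);
\foreach \s in {2,9,14,21}
  \draw[very thick] (\s-0.25,0) to[out=90,in=90] (\s+3.25,0);
\foreach \s in {4,15} \draw (\s-0.4,0) to[out=90,in=90] (\s+7.4,0);
\draw[dashed] (1,0) .. controls (1,5.5) and (24,5.5) .. (24,0);
\draw[dashed] (13,0) -- (13,5.2);
\foreach \x/\l in {0/a_0,1/a_1,2/a_2,3/a_3,12/b_1,13/b_2,14/b_3,%
23/c_1,24/c_2,25/c_3,26/c_4} \node at (\x,-0.8) {\scriptsize $\l$};
\node at (7.5,-0.8) {\scriptsize core};
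\node at (18.5,-0.8) {\scriptsize core};
\end{tikzpicture}
\caption{A gadget for $n=3$, with its two brackets (thin), the four windows
that select the vertex $2$ (thick), and one link and one non-edge chord
(dashed).}
\label{fig:gadget}
\end{figure}

A window is longer than a row and shorter than a core, so it meets exactly one
core and at most one row. We say that windows and brackets \emph{belong} to the
core they meet. A window is \emph{inner} if it is contained in its core. Three
facts can be read off the construction.

\begin{itemize}
\item[(a)] Two distinct windows cross if and only if they share a point.
\item[(b)] A bracket crosses exactly the non-inner windows of its core.
\item[(c)] A test crosses a window if and only if the window contains one of
the two points joined by the test.
\end{itemize}

\noindent
In particular, an inner window is dominated only by the windows that share a
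point with it. Given a set $D$ of chords, call a point \emph{covered} if it
lies in a window of $D$.

\begin{claimN}\label{cl:forward}
If $G$ has a $k$-clique, then $H$ has a dominating set consisting of $4k$
pairwise disjoint windows.
\end{claimN}
\begin{proof}
Let $v_1,\ldots,v_k$ be a clique. In the $i$-th gadget, with $v=v_i$, choose
the window starting at $a_v$, the one ending just before $b_v$, the one
starting just after $b_v$, and the one ending at $c_v$. These windows are
disjoint. From $a_1$ to $c_n$ they leave uncovered runs of $v-1$, $n$, $1$,
$n$, and $n-v$ points. No run has $n+1$ points, so all windows are dominated.
The first and the last chosen windows are not inner, so they dominate the two
brackets. A link $a_{u-1}c_u$ is dominated because $c_u$ is covered if
$u\le v$, and $a_{u-1}$ is covered if $u>v$. Finally, $b^i_{v_i}$ is the only
uncovered point of its row, and no chord joins $b^i_{v_i}$ to $b^j_{v_j}$.
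Hence every non-edge chord has a covered end.
\end{proof}

\begin{claimN}\label{cl:two}
A dominating set of $H$ contains at least two chords belonging to each core.
\end{claimN}
\begin{proof}
By (b), the chord that dominates the bracket is the bracket itself or a
non-inner window of the core. The two halves of the core are inner windows. The
bracket dominates neither of them, and a non-inner window misses the half
farther from it. So a second chord of this core is needed.
\end{proof}

\begin{claimN}\label{cl:gap}
If a dominating set $D$ of $H$ contains no test and at most two windows of each
core, then $G$ has a $k$-clique.
\end{claimN}
\begin{proof}
Every test is dominated by a window, so it has a covered end. Fix a gadget. Its
$n+1$ links have distinct ends, and $a_0$ and $c_{n+1}$ lie in no window. Hence
at least $n+1$ of the points $a_1,\ldots,a_n,c_1,\ldots,c_n$ are covered. By
the pigeonhole principle, $a_v$ and $c_v$ are both covered for some
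$1\le v\le n$.

Suppose that $b_v$ is covered too, by symmetry by a window of the first core.
Then $D$ has exactly two windows of this core, one containing $a_v$ and one
containing $b_v$. Of the $3n+1$ points between $a_v$ and $b_v$, the middle
$n+1$ form an inner window that meets neither of the two. This window is not
dominated, a contradiction.

So the $i$-th gadget has an uncovered point $b^i_{v_i}$, for every $i$. No test
joins two uncovered points, and therefore $v_iv_j\in E(G)$ for all $i<j$.
\end{proof}

There are $2k$ cores. By Claim~\ref{cl:two}, a dominating set of size at most
$4k$ consists of exactly two chords of each core and contains no test. By
Claim~\ref{cl:gap} it yields a $k$-clique, and Claim~\ref{cl:forward} gives the
converse. As $H$ has $\mathcal{O}(k^2n^2)$ chords and is built in polynomial
time, the theorem follows.
\end{proof}

\subsection{Hardness of independent, acyclic, and total domination}
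\label{sec:variants}

\begin{corollary}\label{cor:ind}
On circle graphs, \textsc{Independent Dominating Set} and \textsc{Acyclic
Dominating Set} are $W[1]$-hard.
\end{corollary}
\begin{proof}
Use the graph $H$ and the bound $4k$. The set of Claim~\ref{cl:forward} is
independent, hence acyclic, and the converse holds for every dominating set.
\end{proof}

\begin{corollary}\label{cor:total}
On circle graphs, \textsc{Total Dominating Set} is $W[1]$-hard.
\end{corollary}
\begin{proof}
After adding two vertices to $G$, we may assume that $1$ and $n$ are isolated.
Build $H$, and add for each bracket a tiny \emph{pendant} chord that crosses
this bracket only. We ask for a total dominating set of size at most $6k$.

Given a $k$-clique, take the $4k$ windows of Claim~\ref{cl:forward} and the
$2k$ brackets. Since $1<v_i<n$, each of these windows meets a row, and so
crosses the bracket of its core. The set is thus total dominating.

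Conversely, let $D$ be total dominating, so that every chord is crossed by a
chord of $D$. The pendant chords force all brackets into $D$. Each half of a
core is crossed by a window of $D$ belonging to this core. If $D$ had only one
window of this core, that window would meet both halves. It would then be
inner, and no chord of $D$ would cross it. So if $|D|\le 6k$, then $D$ consists
of the brackets and two windows of each core, and Claim~\ref{cl:gap} applies.
\end{proof}

\begin{corollary}\label{cor:eth}
Unless ETH fails, there is no computable function $f$ such that plain,
independent, acyclic, or total dominating sets of size at most $k$ can be found
in time $f(k)\,N^{o(k)}$ on $N$-vertex circle graphs.
\end{corollary}
\begin{proof}
The reductions above run in polynomial time and multiply the parameter by at
most $6$. Such an algorithm would therefore solve \textsc{Clique} in time
$g(k)\,n^{o(k)}$ for some computable $g$.
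\end{proof}

For independent and acyclic domination, this bound also follows from the
reductions of~\cite{BGM+14}, whose parameter is $2k$.

\subsection{Hardness of connected domination}
\label{sec:connected}

The construction below is the first reduction of~\cite{BGM+14} without its twin
chords, which connectivity makes unnecessary.

\begin{proposition}[Bousquet et al.~\cite{BGM+14}]
On circle graphs, \textsc{Connected Dominating Set} is $W[1]$-hard.
\end{proposition}
\begin{proof}
Take $k$ disjoint arcs, called \emph{sections}. Each consists of $k+1$
consecutive \emph{blocks} of $n$ points, labeled $1,\ldots,n$ in every block.
In section $i$, name the $k-1$ blocks other than the first and the last
$B_{ij}$, for $j\ne i$. Draw a \emph{window} around every $n$ consecutive
points of a section, so that each block is a window. In each section and for
each $v$, join the points labeled $v$ of the first and last blocks by a
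\emph{memory chord}. For $i<j$, join point $u$ of $B_{ij}$ to point $v$ of
$B_{ji}$ by an \emph{edge chord} whenever $uv\in E(G)$. We ask for a solution
of size at most $k(k+1)/2$.

Given a clique $v_1,\ldots,v_k$, take the $k$ memory chords and the
$\binom{k}{2}$ edge chords whose ends in section $i$ are labeled $v_i$, for all
$i$. Every window contains exactly one of these ends, and is thus dominated.
Every edge chord crosses all memory chords of its two sections. So the chosen
set is connected and dominating.

Conversely, let $D$ be a solution. One chord dominates at most two blocks, so
$|D|\ge2$, and by connectivity every chord is crossed by a chord of $D$. Hence
every window has an end of a chord of $D$ strictly inside it. There are at most
$k(k+1)$ such ends, so there is exactly one in each block and none elsewhere.
No window is in $D$, since its two ends and the end inside it would be three
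ends within two consecutive blocks. Thus every end lies at a labeled point.

Along a section the labels of these ends never increase, as an increase would
leave a whole window between two consecutive ends. The first and last labels
are equal, because they come from one memory chord. So all ends in section $i$
have the same label $v_i$. The chord of $D$ that ends in $B_{ij}$ now shows
that $v_iv_j\in E(G)$.
\end{proof}

\end{document}
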